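\documentclass{amsart}
\usepackage{amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\KU}{\mathit{KU}}
\newcommand{\KK}{\mathit{KK}}
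\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cof}{\operatorname{Cof}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\colim}{\operatorname*{colim}}

\title[Symmetries and twisted $k$-graphs]{Symmetries of Kirchberg algebras and twisted higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a countable group of finite cohomological dimension with the Haagerup property. We
determine which amenable outer actions of $G$ on stable UCT Kirchberg algebras come, up to cocycle
conjugacy, from symmetries of twisted higher-rank graphs. An action does so if and only if its
rational $K$-theory, regarded as a $2$-periodic complex of $\QQ G$-modules, is the reduction modulo
$2$ of a bounded complex. In particular, every such action has a graph model when the $K$-groups
are torsion, or when $G$ is free. We show that the twist cannot be omitted, that the rank cannot be
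bounded, and that some actions of $\ZZ^2$ have no graph model at all.
\end{abstract}

\maketitle

\section{Introduction}

Kumjian and Pask \cite{KP} introduced $k$-graphs as a source of $C^*$-algebras that can be studied
combinatorially. Kumjian, Pask and Sims \cite{KPS1, KPS} enlarged this class by twisting the
Cuntz--Krieger relations with a circle-valued $2$-cocycle. They proved a gauge-invariant uniqueness
theorem for the resulting algebras $C^*(\Lambda,c)$, and showed that these algebras are nuclear and
satisfy the universal coefficient theorem (UCT). So the simple purely infinite ones fall under the
Kirchberg--Phillips theorem, and serve as concrete models for abstractly classified objects.

Much of the value of a concrete model is that one can see its symmetries. Spielberg \cite{Sp} and
Katsura \cite{Ka}, following Benson, Kumjian and Phillips \cite{BKP}, used graphs and their
relatives to lift certain finite group actions from $K$-groups to Kirchberg algebras. Barlak and Li
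\cite{BL} related the UCT to the existence of Cartan subalgebras invariant under certain cyclic
actions on $\Oo_2$. Since then, groupoid models for the algebras themselves have become very well
understood (see \cite{ES}), and the actions have been classified: after work of Izumi and Matui
\cite{IM1, IM2} and Meyer \cite{Me}, Gabe and Szab\'o \cite{GS} proved that equivariant
$\KK$-theory classifies amenable outer actions on Kirchberg algebras up to cocycle conjugacy. This
invariant is much finer than the induced action on $K$-groups. One can therefore ask which of the
actions in the classification have a combinatorial model.

In this paper we answer that question for groups $G$ of finite cohomological dimension with the
Haagerup property. These include poly-$\ZZ$ groups, free groups, infinite surface groups and
right-angled Artin groups. The $K$-theory spectrum of a $G$-algebra $A$ carries an action of $G$,
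and its rationalisation amounts to a $2$-periodic complex of $\QQ G$-modules. Our main result,
Theorem~\ref{thm:main}, says that an amenable outer action on a stable UCT Kirchberg algebra is
cocycle conjugate to one induced by symmetries of a twisted $k$-graph, for some $k$, if and only if
this periodic complex is the reduction modulo $2$ of a bounded complex. When it is, we can arrange
that $G$ acts freely on the $k$-graph and preserves a cocycle whose values are roots of unity.

Thus the only obstruction is rational, although the actions themselves carry a great deal of
torsion information. For instance, every outer action of a poly-$\ZZ$ group on
$\Oo_n \otimes \Kk$ with $n < \infty$ has a graph model. This depends on the twist: without it the
statement already fails for actions of $\ZZ^3$ on $\Oo_4 \otimes \Kk$. The reason that a
$2$-cocycle is enough comes from homotopy theory. Snaith \cite{Sn} proved that complex $K$-theory
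is obtained from the stable homotopy of $\rB\TT = \CC P^\infty$ by inverting the Bott class. With
finite coefficients, $\rB\TT$ cannot be told apart from the classifying space of the discrete group
of roots of unity. So the torsion part of $K$-theory is generated by permutations and phases, and
these are what a twisted graph supplies.

In Section~\ref{sec:systems} we introduce actions on AF algebras that are defined over the
cyclotomic integers, and we turn them into twisted graphs. The construction is modelled on the
rank-two Bratteli diagrams of \cite{PRRS}. In Section~\ref{sec:obstruction} we derive the rational
obstruction. This is an equivariant relative of Evans' spectral sequence \cite{Ev} and of the Chern
character of Proietti and Yamashita \cite{PY}. In Section~\ref{sec:operations} we show that our
systems admit cofibres, and that they can be made purely infinite by Kumjian's Cuntz--Pimsner
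construction \cite{Ku}. Section~\ref{sec:bott} contains the homotopy theory. Its main point is that
finite cohomological dimension allows Snaith's theorem to be applied with a uniform bound on the
power of the Bott class, which keeps the rank of the graph finite. In
Section~\ref{sec:realisation} we pass from homotopy theory back to $C^*$-algebras, using a variant
of the algebras that Kasparov and Skandalis \cite{KS} attach to simplicial complexes, and we prove
the main theorem.

Section~\ref{sec:applications} contains consequences and examples. For an action of $\ZZ^2$ that is
trivial on rational $K$-theory, the criterion says that a certain odd endomorphism of
$K_*(A) \otimes \QQ$ is nilpotent. It follows that some actions have no model, and that others
require graphs of arbitrarily large rank. We do not treat groups with torsion, and we make no
attempt to minimise the rank in our construction.

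\section{Preliminaries}

We write $\Kk$ for the compact operators on a separable infinite-dimensional Hilbert space, and
$\epsilon_{i,j}$ for standard matrix units. All $C^*$-algebras other than multiplier algebras are
separable, and all groups acting on them, other than tori, are countable and discrete.

\subsection{Twisted \texorpdfstring{$k$}{k}-graphs and their symmetries}

We follow the conventions of \cite{KPS}. Our $k$-graphs are row-finite and have no sources. A
\emph{cocycle} on $\Lambda$ is a $\TT$-valued function $c$ on composable pairs that equals $1$ when
either argument is a vertex and satisfies
$c(\lambda,\mu)c(\lambda\mu,\nu) = c(\mu,\nu)c(\lambda,\mu\nu)$. The algebra $C^*(\Lambda,c)$ is
universal for partial isometries $s_\lambda$ such that the $s_v$, $v \in \Lambda^0$, are mutually
orthogonal projections and
\[
s_\mu s_\nu = c(\mu,\nu)s_{\mu\nu}, \qquad s_\lambda^*s_\lambda = s_{s(\lambda)}, \qquad
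s_v = \sum_{\lambda \in v\Lambda^n} s_\lambda s_\lambda^* \quad (n \in \NN^k).
\]
A homomorphism out of $C^*(\Lambda,c)$ is injective if it kills no $s_v$ and intertwines the gauge
action with an action of $\TT^k$ on the target \cite[Corollary~7.7]{KPS}. The generators are
nonzero, and $C^*(\Lambda,c)$ is nuclear and satisfies the UCT
\cite[Corollaries 6.8 and~8.7]{KPS}.

\begin{dfn}
Suppose that a group $G$ acts on $\Lambda$ by degree-preserving automorphisms, and that the
functions $b_g : \Lambda \to \TT$ satisfy
\begin{equation}\label{eq:phases}
b_g(\mu)b_g(\nu)c(g\mu,g\nu) = c(\mu,\nu)b_g(\mu\nu)
\quad\text{and}\quad b_{gh}(\lambda) = b_g(h\lambda)b_h(\lambda).
\end{equation}
Then $g \cdot s_\lambda = b_g(\lambda)s_{g\lambda}$ defines an action on $C^*(\Lambda,c)$, which we
call a \emph{graph action}. We call it a \emph{permutation action} if $b \equiv 1$. An action has a
\emph{graph model of rank $k$} if it is cocycle conjugate to a graph action on a twisted $k$-graph
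algebra.
\end{dfn}

\begin{ntn}\label{ntn:hat}
If $\TT^k$ acts on $A$, let $\widehat{A} \subseteq A \otimes \Kk(\ell^2\ZZ^k)$ be the closed span
of the elements $a \otimes \epsilon_{m,n}$ with $a$ homogeneous of degree $n-m$. This is a copy of
$A \rtimes \TT^k$, on which $\ZZ^k$ acts by translating the indices. Takai duality gives
$\widehat{A} \rtimes \ZZ^k \cong A \otimes \Kk$. This isomorphism is equivariant for any action on
$A$ that commutes with $\TT^k$, with the trivial action on $\Kk$.

For $A = C^*(\Lambda,c)$, $n \in \ZZ^k$ and $s(\mu) = s(\nu)$, put
$\theta^n_{\mu,\nu} = s_\mu s_\nu^* \otimes \epsilon_{n-d(\mu),n-d(\nu)}$. For fixed $n$ these are
matrix units, and they span a copy $F_n$ of $\bigoplus_v \Kk(\ell^2(\Lambda v))$. For
$p \in \NN^k$,
\begin{equation}\label{eq:connect}
\theta^n_{\mu,\nu} = \sum_{\lambda \in s(\mu)\Lambda^p}
c(\mu,\lambda)\overline{c(\nu,\lambda)}\,\theta^{n+p}_{\mu\lambda,\nu\lambda}.
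\end{equation}
Hence $\widehat{A} = \varinjlim F_n$ is AF; compare \cite[Lemma~8.4]{KPS}.
\end{ntn}

\subsection{\texorpdfstring{$K$}{K}-theory spectra}

For a ring spectrum $Q$ and a group $\Gamma$, a \emph{$Q[\Gamma]$-module} is a functor from
$\rB\Gamma$ to the $\infty$-category of $Q$-modules. A map of such modules is an equivalence if it
is bijective on homotopy groups. We call a module \emph{countable} if its homotopy groups are
countable, and \emph{free} if it is a sum of shifts of $Q[\Gamma]$. We write $[\,\cdot,\cdot\,]$
for homotopy classes of module maps, $\otimes$ for the smash product and $M_\QQ$ for the
rationalisation of $M$. Chain complexes are identified with their Eilenberg--Mac\,Lane spectra.

Let $K(A)$ be the topological $K$-theory spectrum of $A$. It is a module over $\KU = K(\CC)$, and
it is a countable $\KU[\Gamma]$-module if $\Gamma$ acts on $A$. We use the following facts.
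\begin{itemize}
\item[(K1)] The functor $K$ takes extensions to cofibre sequences and $c_0$-sums to sums. It
    extends to the topologically enriched category of $C^*$-algebras \cite{Bu}.
\item[(K2)] On $\Gamma$-algebras, $K$ factors through an exact functor on the equivariant Kasparov
    category $\KK^\Gamma$ \cite[Theorems 1.3--1.5]{BEL}. In particular, it takes equivariant
    Morita equivalences and cocycle conjugacies to equivalences.
\item[(K3)] If $\Gamma \times \ZZ$ acts on $A$ and $\gamma$ generates $\ZZ$, then
    $K(A \rtimes \ZZ)$ is the cofibre of the map $1 - \gamma^{-1}$ of $\KU[\Gamma]$-modules from
    $K(A)$ to itself. This is the equivariant Pimsner--Voiculescu sequence; see
    \cite[Section~4]{Pi}.
\end{itemize}

\begin{dfn}
A $\KU[\Gamma]$-module $M$ is \emph{rationally graded} if there is a bounded complex $C$ of
$\QQ\Gamma$-modules such that $M_\QQ \simeq \KU \otimes C$ as $\KU[\Gamma]$-modules.
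\end{dfn}

Since $\KU_\QQ$ is a Laurent polynomial algebra on a generator of degree $2$, a rational
$\KU[\Gamma]$-module is the same thing as a $2$-periodic complex of $\QQ\Gamma$-modules up to
quasi-isomorphism. In these terms $\KU \otimes C = \bigoplus_{j \in \ZZ}\Sigma^{2j}C$ is the complex
$C$ with its grading reduced modulo $2$.

\emph{From now on, $G$ is a countable group of finite cohomological dimension with the Haagerup
property.} So $G$ is torsion-free, and $\ZZ G$ has finite global dimension.

\begin{lem}\label{lem:resolution}
Every countable $\KU[G]$-module lies in the triangulated subcategory generated by the countable
free modules.
\end{lem}
\begin{proof}
Map a countable free module to $M$, surjectively on homotopy groups, and replace $M$ by the fibre.
After finitely many steps the homotopy groups are projective over $\ZZ G$. By the Eilenberg
swindle they then have a resolution of length one by countable free modules, so two more steps give
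the zero module.
\end{proof}

The next result is a version of Meyer's description \cite[Section~3]{Me} of actions by bundles over
$\rB G$.

\begin{prop}\label{prp:recognise}
\begin{enumerate}
\item If $A$ and $A'$ are $G$-algebras that satisfy the UCT, and $K(A) \simeq K(A')$ as
    $\KU[G]$-modules, then $A$ and $A'$ are $\KK^G$-equivalent.
\item Every countable $\KU[G]$-module is equivalent to $K(A)$ for a nuclear $G$-algebra $A$ that
    satisfies the UCT.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Cc \subseteq \KK^G$ be the triangulated subcategory generated by the algebras
$c_0(G \times I)$, where $I$ is a countable set and $G$ acts by translation. We have
$K(c_0(G \times I)) = \bigoplus_I \KU[G]$. The induction--restriction adjunction
\cite[Section~3.2]{MN} gives $\KK^G_*(c_0(G \times I),A) = \prod_I K_*(A)$. By the five lemma, the
map $\KK^G(D,A) \to [K(D),K(A)]$ is therefore bijective for all $D \in \Cc$ and all $A$. With
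Lemma~\ref{lem:resolution}, this shows that every countable module is $K(D)$ for some $D \in \Cc$.
Each object of $\Cc$ satisfies the UCT. It can be taken to be nuclear, because the cone of a
$\KK^G$-morphism can be represented by an extension of suspensions and stabilisations of its source
and target \cite{Th}. This proves~(2).

For (1), choose $D \in \Cc$ with $K(D) \simeq K(A)$, and lift the equivalence to
$x \in \KK^G(D,A)$. By the UCT, $x$ is a $\KK$-equivalence. For a torsion-free group with the
Haagerup property, every such $x$ is a $\KK^G$-equivalence (see \cite{HK} and
\cite[Theorem~8.5]{MN}). The same argument applies to $A'$ with the same $D$.
\end{proof}

\subsection{Actions on Kirchberg algebras}

A Kirchberg algebra is a separable, nuclear, simple, purely infinite $C^*$-algebra. It is either
unital or stable. An action is \emph{outer} if no nontrivial group element acts by an inner
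automorphism. We need four results.
\begin{itemize}
\item[(A1)] Two amenable outer actions of a group $\Gamma$ on stable Kirchberg algebras are cocycle
    conjugate if and only if they are $\KK^\Gamma$-equivalent \cite[Theorem~F]{GS}.
\item[(A2)] Let $B \neq 0$ be a nuclear $\Gamma$-algebra. Let $\pi_0$ be a faithful nondegenerate
    representation of $B$ on a separable space $H_0$, with no nonzero compact operator in its
    image. Let $\pi$ be the induced regular covariant representation on
    $H = \ell^2(\Gamma,H_0)$. Then the Toeplitz algebra $\Tt$ of the $B$-correspondence
    $H \otimes B$ is a Kirchberg algebra, the action of $\Gamma$ on $\Tt$ is outer, and
    $B \to \Tt$ is a $\KK^\Gamma$-equivalence (see \cite{Ku} and
    \cite[proof of Theorem~2.1]{Me}).
\item[(A3)] The reduced crossed product of a simple purely infinite algebra by an outer action is
    simple and purely infinite \cite{Ki, KK}.
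\item[(A4)] An action on a nuclear algebra is amenable if and only if its reduced crossed product
    is nuclear \cite[Th\'eor\`eme~4.5]{AD}.
\end{itemize}

\section{Cyclotomic systems}\label{sec:systems}

It is awkward to perform constructions directly on $k$-graphs. In this section we describe a more
flexible class of objects, and show that each of them gives a twisted graph. Let
$\WW \subseteq \TT$ be the group of all roots of unity, with the discrete topology, and let
$\II \subseteq \CC$ be the ring that it generates.

\begin{dfn}
A \emph{tower} in a $G$-algebra $B$ is a family $e = (e_{xy})_{x \sim y}$ of nonzero matrix units,
where $\sim$ is an equivalence relation with finite classes on a set $X$. We require that $G$ act
freely on $X$, with finitely many orbits and preserving $\sim$, and that
$g \cdot e_{xy} = e_{gx,gy}$. We write $\II e$ for the $\II$-linear span of the tower.

A \emph{system of rank $l$} is a $(G \times \ZZ^l)$-algebra $B$ together with a countable invariant
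$\II$-submodule $B_0$ whose complex span is dense. We require each finite subset of $B_0$ to lie in
$\II e$ for some tower $e \subseteq B_0$. A \emph{morphism} of systems is an equivariant
homomorphism $\phi : A \to B$ with $\phi(A_0) \subseteq B_0$. We write $\gamma$ for the action of
$\ZZ^l$, and $B^\sharp$ for the $G$-algebra $B \rtimes_\gamma \ZZ^l$.
\end{dfn}

Since a tower consists of finitely many $G$-orbits, any finitely many towers in $B_0$ lie in the
$\II$-span of a single one. Since $G$ is torsion-free, it acts freely on the set of classes of a
tower. So the crossed product by $G$ of the closed span of a tower is a finite sum of elementary
algebras. It follows that $B \rtimes_r G$ and $B^\sharp \rtimes_r G$ are nuclear.

\begin{example}\label{eg:graph system}
Let $c$ be a $\WW$-valued cocycle on a $k$-graph $\Lambda$. By~\eqref{eq:connect}, the $\II$-span
of the $\theta^n_{\mu,\nu}$ makes $C^*(\Lambda,c)\widehat{\ }$ a system of rank $k$ for the trivial
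group.
\end{example}

\begin{lem}\label{lem:kronecker}
Let $v$ be a partial isometry in $M_n(\II)$. Then every nonzero entry of $v$ lies in $\WW$, and
each row and column has at most one nonzero entry. In particular, every projection in $M_n(\II)$ is
diagonal.
\end{lem}
\begin{proof}
The Galois automorphisms of a cyclotomic field commute with complex conjugation, so they preserve
the equation $vv^*v = v$. Thus each entry of $v$ is an algebraic integer whose conjugates all have
modulus at most $1$. By Kronecker's theorem it is $0$ or a root of unity. The rest follows from
$\|v\| \le 1$.
\end{proof}

\begin{prop}\label{prp:graph}
Let $B$ be a nonzero system of rank $l$, and let $k = l+1$. There are a $k$-graph $\Lambda$ with
infinitely many vertices, a free action of $G$ on $\Lambda$ and an invariant $\WW$-valued cocycle
$c$ such that $C^*(\Lambda,c)$, with the permutation action, is equivariantly isomorphic to an
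invariant full corner of $B^\sharp \otimes \Kk$.
\end{prop}
\begin{proof}
Choose nonempty towers $e^n \subseteq B_0$, $n \in \NN$, indexed by disjoint sets $X_n$, such that
$B_0 = \bigcup_n \II e^n$ and such that $\gamma_r(e^n) \subseteq \II e^{n+1}$ whenever $r$ is $0$
or a standard generator of $\ZZ^l$. We drop the superscript from $e^n_{xy}$. For $p \in \NN^k$, let
$\bar p \in \ZZ^l$ consist of its first $l$ coordinates. Then
$\gamma_{\bar p}(e^n) \subseteq \II e^{n+|p|}$. Choose a $G$-invariant set $V_n \subseteq X_n$ of
representatives for the classes, and write $[x]$ for the representative of $x$.

Let $\Lambda$ be the set of triples $\lambda = (v,p,x)$ with $v \in V_n$ for some $n$,
$p \in \NN^k$, $x \in X_{n+|p|}$ and $e_{xx} \le \gamma_{\bar p}(e_{vv})$. Put $r(\lambda) = v$,
$d(\lambda) = p$ and $s(\lambda) = [x]$, and identify $v$ with $(v,0,v)$. Let $u_r$ be the
canonical unitary multipliers of $B^\sharp$, and define
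\[
t_\lambda = u_{\bar p}^*\, e_{x[x]} \otimes \epsilon_{n,n+|p|} \in B^\sharp \otimes \Kk.
\]
By Lemma~\ref{lem:kronecker}, $\gamma_{\bar p}(e_{vv})$ is a nonempty finite sum of projections
$e_{xx}$. So $v\Lambda^p$ is finite and nonempty. Moreover the $t_v$ are mutually orthogonal
projections, $t_\lambda^*t_\lambda = t_{s(\lambda)}$, and
$t_v = \sum_{\lambda \in v\Lambda^p} t_\lambda t_\lambda^*$.

Let $\lambda = (v,p,x)$ and $\mu = ([x],q,y)$ belong to $\Lambda$. By Lemma~\ref{lem:kronecker},
\[
\gamma_{\bar q}(e_{x[x]})\,e_{y[y]} = \zeta e_{z[y]}
\]
for a unique $z \sim y$ and $\zeta \in \WW$. For fixed $x$, the map $y \mapsto z$ is a bijection
from the indices under $\gamma_{\bar q}(e_{[x][x]})$ to those under $\gamma_{\bar q}(e_{xx})$. Put
$\lambda\mu = (v,p+q,z)$ and $c(\lambda,\mu) = \zeta$. Then
$t_\lambda t_\mu = c(\lambda,\mu)t_{\lambda\mu}$. As $x$ varies, the projections
$\gamma_{\bar q}(e_{xx})$ partition $\gamma_{\bar p + \bar q}(e_{vv})$, and this gives the
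factorisation property. Distinct paths of the same degree give partial isometries with orthogonal
ranges. So associativity in $B^\sharp \otimes \Kk$ shows that $\Lambda$ is a category and that $c$
is a cocycle. The group $G$ acts freely on $\Lambda$ and $g \cdot t_\lambda = t_{g\lambda}$, so $c$
is invariant.

We obtain an equivariant homomorphism $C^*(\Lambda,c) \to B^\sharp \otimes \Kk$. Let
$\TT^l \times \TT$ act on the target by the dual action and the grading of $\Kk$. Then $t_\lambda$
is homogeneous of degree $-(\bar p,|p|)$, and $p \mapsto -(\bar p,|p|)$ extends to an automorphism
of $\ZZ^k$. So the homomorphism is injective by the gauge-invariant uniqueness theorem.

The sum $\sum_v t_v$ converges strictly to an invariant full projection. The corresponding corner
is spanned by the elements $a = t_v(bu_r \otimes \epsilon_{n,n'})t_{v'}$ with $b \in B_0$,
$v \in V_n$ and $v' \in V_{n'}$. Choose $p,q \in \NN^k$ with $\bar q - \bar p = r$. By increasing
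their last coordinates we can arrange that $n+|p| = n'+|q| = N$ and
$\gamma_{\bar p}(b) \in \II e^N$. For $\lambda = (v,p,x)$ and $\mu = (v',q,y)$, the element
\[
t_\lambda^* a t_\mu = e_{[x]x}\,\gamma_{\bar p}(b)\,e_{y[y]} \otimes \epsilon_{N,N}
\]
is a scalar multiple of $t_{[x]}$. Since
$a = \sum_{\lambda,\mu} t_\lambda(t_\lambda^* a t_\mu)t_\mu^*$, the image is the whole corner.
\end{proof}

\section{The rational obstruction}\label{sec:obstruction}

We now show that the $K$-theory of a graph action is rationally graded. No simplicity or freeness
is needed here. The first step of the proof is an equivariant form of the homotopy invariance in
\cite{KPS2, Gi}. The second uses a groupoid similar to the one in \cite{Li}.

\begin{thm}\label{thm:obstruction}
For every graph action of $G$ on a twisted $k$-graph algebra $A = C^*(\Lambda,c)$, there is a
complex $C$ of $\QQ G$-modules, concentrated in degrees $0,\dots,k$, such that
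$K(A)_\QQ \simeq \KU \otimes C$ as $\KU[G]$-modules.
\end{thm}
\begin{proof}
Let $B = \widehat{A}$ and $\Gamma = G \times \ZZ^k$. We claim that
$K(B)_\QQ \simeq \KU \otimes U$ for some $\QQ\Gamma$-module $U$ placed in degree $0$. Given this,
apply (K3) to the $k$ factors of $\ZZ^k$ in turn. Each application replaces the complex by the
mapping cone of one of its endomorphisms. Since $B \rtimes \ZZ^k \cong A \otimes \Kk$, the theorem
follows.

We first reduce the claim to the case where $c$ and $b$ take values in $\WW$. Write
$\RR = \QQ \oplus V$ as a rational vector space, so that $\TT = \WW \times \exp(2\pi iV)$. For
$t \in [0,1]$, the formula $h_t(\zeta e^{2\pi iv}) = \zeta e^{2\pi itv}$ defines an endomorphism of
the abstract group $\TT$. So $h_t \circ c$ is a cocycle, and the pair
$(h_t \circ c, h_t \circ b)$ satisfies~\eqref{eq:phases}. Let $B^t$ be the corresponding
$\Gamma$-algebra. Each function $t \mapsto h_t(z)$ is continuous. Hence~\eqref{eq:connect}, with
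$h_t \circ c$ in place of $c$, defines an inductive limit $\varinjlim C([0,1],F_n)$. The group
$\ZZ^k$ acts on this limit by translating $n$, and $G$ acts by
\[
g \cdot \theta^n_{\mu,\nu} = h_t\big(b_g(\mu)\overline{b_g(\nu)}\big)\,\theta^n_{g\mu,g\nu}.
\]
Evaluation at $t$ is an equivariant map onto $B^t$. It is an isomorphism on $K$-theory at each
stage, and hence in the limit. So $K(B) = K(B^1) \simeq K(B^0)$ as $\KU[\Gamma]$-modules, and
$h_0$ takes values in $\WW$.

Now suppose that $c$ and $b$ are $\WW$-valued. Then the ring $B_0$ of
Example~\ref{eg:graph system} is $\Gamma$-invariant. Let $\Pp$ be the groupoid whose objects are
the projections in matrix algebras over $B_0$, and whose arrows are the partial isometries over
$B_0$ between them. It is symmetric monoidal under block sum, and $\Gamma$ acts on it. By
Lemma~\ref{lem:kronecker}, $\pi_0\Pp$ is the Murray--von Neumann monoid of $B$, and every
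automorphism group in $\Pp$ is locally finite. Let $K(\Pp)$ be the connective spectrum obtained
from $\Pp$ by group completion. Then $\pi_0K(\Pp) = K_0(B)$. Locally finite groups are rationally
acyclic, so by the group completion theorem the higher homotopy groups of $K(\Pp)$ are torsion.
Thus $K(\Pp)_\QQ \simeq U := K_0(B) \otimes \QQ$, equivariantly.

The connective $K$-theory of the unitisation $B^+$ is the group completion of its topological
groupoid of finitely generated projective modules (see \cite{LN}). So there is an equivariant map
$K(\Pp) \to K(B^+) \to K(B)$, in which the second arrow comes from the natural splitting. It
induces the identity of $K_0(B)$. Rationalising and extending scalars gives a map
$\KU \otimes U \to K(B)_\QQ$. This is an equivalence because $K_1(B) = 0$.
\end{proof}

\section{Operations on systems}\label{sec:operations}

The two constructions in this section each raise the rank of a system by one. The first produces
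cofibres, and the second produces Kirchberg algebras.

\subsection{Cofibres}

Mapping cones of AF algebras are not AF, so we need a substitute for the interval.

\begin{ntn}
Let $\Delta$ be the $1$-graph with vertices $v_j$, $j \in \ZZ$, with an edge from $v_{j-1}$ to
$v_j$ for every $j$, and with a loop at $v_j$ for every $j \ge 1$. The groups $K_1(C^*(\Delta))$
and $K_0(C^*(\Delta))$ are the kernel and cokernel of the endomorphism of $\bigoplus_j \ZZ v_j$
given by
\[
v_j \mapsto -v_{j-1} \quad (j \ge 1), \qquad v_j \mapsto v_j - v_{j-1} \quad (j \le 0).
\]
This map is bijective, so $K_*(C^*(\Delta)) = 0$. The vertices $v_j$ with $j \le 0$ generate a
gauge-invariant ideal $I \cong \Kk$. Let $L = C^*(\Delta)\widehat{\ }$, regarded as a system as in
Example~\ref{eg:graph system}. Let $J = \widehat{I}$, and let $q : L \to L/J$ be the quotient map.
Then $K_*(L^\sharp) = 0$ and $J^\sharp \cong \Kk$.
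\end{ntn}

\begin{prop}\label{prp:cofibre}
There is a functor $\Cof$ from morphisms $\phi : A \to B$ of systems of rank $l$ to systems of rank
$l+1$ such that $K(\Cof(\phi)^\sharp)$ is naturally equivalent to the cofibre of
$K(A^\sharp) \to K(B^\sharp)$. The system $\Cof(\phi)$ is nonzero if $A$ or $B$ is nonzero.
\end{prop}
\begin{proof}
Let $\Cof(\phi)$ be the pullback
\[
\big\{(y,x) \in (B \otimes L) \oplus (A \otimes L/J) : (1 \otimes q)(y) = (\phi \otimes 1)(x)\big\},
\]
with the last copy of $\ZZ$ acting on $L$. It contains $B \otimes J$ as an ideal, with quotient
$A \otimes L/J$. Define $\iota : A \otimes L \to \Cof(\phi)$ by
$\iota = (\phi \otimes 1, 1 \otimes q)$. Let $\Cof(\phi)_0$ be the $\II$-span of
$\iota(A_0 \otimes L_0)$ and $B_0 \otimes (J \cap L_0)$. It is invariant and spans a dense
subspace.

Given finitely many of these spanning elements, choose towers $e^A$, $e^B$ and $f$ in $A_0$, $B_0$
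and $L_0$ whose $\II$-spans contain all the tensor factors involved, with
$\phi(e^A) \subseteq \II e^B$. Each block of $f$ either lies in $J$ or meets $J$ only in $0$. The
elements
\[
\iota(e^A_{xy} \otimes f_{uv}) \quad (f_{uv} \notin J), \qquad
e^B_{xy} \otimes f_{uv} \quad (f_{uv} \in J)
\]
form a tower. Its $\II$-span contains the given elements, because
$\iota(a \otimes f_{uv}) = \phi(a) \otimes f_{uv}$ when $f_{uv} \in J$. So $\Cof(\phi)$ is a
system, and it is clearly functorial.

Taking crossed products gives a commuting square, natural in $\phi$:
\[
\begin{array}{ccc}
A^\sharp \otimes J^\sharp & \longrightarrow & A^\sharp \otimes L^\sharp \\
\downarrow & & \downarrow \\
B^\sharp \otimes J^\sharp & \longrightarrow & \Cof(\phi)^\sharp.
\end{array}
\]
The rows are inclusions of ideals, and the induced map of quotients is an isomorphism. So $K$ takes
the square to a pushout. We have $K(A^\sharp \otimes L^\sharp) = 0$ by the K\"unneth theorem. A
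rank-one projection in $J^\sharp$ identifies the left column with $K(A^\sharp) \to K(B^\sharp)$.
\end{proof}

\subsection{Pure infiniteness}

We show that the construction in (A2) can be carried out within the class of systems.

\begin{lem}\label{lem:monomial rep}
Every nonzero system $B$ has a faithful nondegenerate representation on a space $\ell^2(Z_0)$, with
$Z_0$ countable and with no nonzero compact operator in its image, that has the following two
properties. Each partial isometry in $B_0$ sends each basis vector to $0$ or to a $\WW$-multiple of
a basis vector. Each basis vector is fixed by some projection in $B_0$.
\end{lem}
\begin{proof}
Choose towers $e^n$ such that the sets $\II e^n$ increase to $B_0$. Consider a decreasing sequence
of diagonal matrix units $e^n_{x_nx_n}$, $n \ge n_0$. Let $H_n$ be the Hilbert space with
orthonormal basis $\{e^n_{yx_n} : y \sim x_n\}$, on which $e^n$ acts by left multiplication. Right
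multiplication by $e^{n+1}_{x_{n+1}x_{n+1}}$ is an isometry $H_n \to H_{n+1}$ that intertwines the
actions of $e^n$. By Lemma~\ref{lem:kronecker}, it takes basis vectors to $\WW$-multiples of basis
vectors. So $\varinjlim H_n$ is a representation of $B$ with a basis that has the two stated
properties. Every diagonal matrix unit begins such a sequence. Choose one sequence for each, and
take the direct sum of infinitely many copies of each of the resulting representations.
\end{proof}

\begin{prop}\label{prp:kirchberg}
For every nonzero system $B$ of rank $l$ there is a system $D$ of rank $l+1$ such that
$K(D^\sharp) \simeq K(B^\sharp)$ as $\KU[G]$-modules, and such that
$D^\sharp \rtimes \langle g \rangle$ is a Kirchberg algebra for every $g \in G$, including $g = 1$.
\end{prop}
\begin{proof}
Apply (A2) to $\Gamma = G \times \ZZ^l$ and the representation of Lemma~\ref{lem:monomial rep}.
Then $H = \ell^2(Z)$, where $Z = \Gamma \times Z_0$. The group $\Gamma$ permutes the basis freely,
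and $\pi$ has the two properties in the lemma. Let $D = \widehat{\Tt}$, formed using the gauge
action of $\TT$. Then $D^\sharp \cong (\Tt \rtimes \ZZ^l) \otimes \Kk$. So the assertions about
$D^\sharp$ follow from (A2), (A3) and (K3). It remains to make $D$ a system.

The algebra $\Tt$ acts on the Fock module $\bigoplus_{r \ge 0} H^{\otimes r} \otimes B$. On this
module, tensoring on the left with $\delta_z$ defines isometries $T_z$, $z \in Z$, with orthogonal
ranges. They satisfy $bT_z = \sum_{z'} \pi(b)_{z'z}T_{z'}$ for $b \in B_0$. For a word
$w = z_1 \cdots z_r$ put $T_w = T_{z_1} \cdots T_{z_r}$, with $T_\emptyset = 1$. Then $D$ is the
closed span of the elements
\[
[w,b,w';j] = T_w b T_{w'}^* \otimes \epsilon_{j-|w|,\,j-|w'|} \qquad (b \in B_0,\ j \in \ZZ).
\]
Let $D_0$ be their $\II$-span. It is countable and invariant. Fix finitely many of these elements.
We shall construct a tower in $D_0$ whose $\II$-span contains them.

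Choose a tower $e \subseteq B_0$, indexed by $X$, such that $\II e$ contains all the coefficients
$b$ and such that every letter that occurs lies in one of the disjoint sets
$Z_x = \{z : \pi(e_{xx})\delta_z = \delta_z\}$. By linearity, we may assume that the coefficients
are matrix units of $e$. Write $\ell(z) = x$ if $z \in Z_x$. If $x \sim x'$ and $z' \in Z_{x'}$,
then $e_{xx'}T_{z'}$ is a $\WW$-multiple of $T_z$ for some $z \in Z_x$, and we write
$z \approx z'$. This is an equivalence relation with finite classes on $\bigcup_x Z_x$.

Let $E \subseteq (\bigcup_x Z_x) \times X$ be a union of finitely many $G$-orbits that is closed
under $\approx$ in the first coordinate and under $\sim$ in the second. Call $(z_1 \cdots z_r,x)$ a
\emph{chain} if $(z_i,\ell(z_{i+1})) \in E$ for $i < r$ and $(z_r,x) \in E$. Every pair
$(\emptyset,x)$ is a chain. Choose $E$ and $N \in \NN$ so large that, for each of the given
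elements $[w,e_{xx'},w';j]$, both $(w,x)$ and $(w',x')$ are chains, $|j| \le N$, and
$|w|,|w'| \le j+N$.

Since $G$ acts freely on $X$, the two maps $E \to X$ given by $(z,y) \mapsto y$ and
$(z,y) \mapsto \ell(z)$ are finite-to-one. The projection
$Q = \sum_{(z,y) \in E} T_z e_{yy}T_z^*$ on the Fock module commutes with every $e_{xx'}$, because
$E$ is closed under $\approx$. So the elements $\tilde e_{xx'} = e_{xx'}(1-Q)$ are matrix units.
They are nonzero, as one sees on the summand $r = 0$. We have
\begin{equation}\label{eq:expand}
e_{xx'} = \tilde e_{xx'} + \sum_{(z',y) \in E,\ \ell(z') = x'} \zeta_{z'}\, T_z e_{yy} T_{z'}^*,
\end{equation}
where $z \in Z_x$ and $\zeta_{z'} \in \WW$ are determined by $e_{xx'}T_{z'} = \zeta_{z'}T_z$. The
sum is finite.

Put $f^j_{xx'} = \tilde e_{xx'}$ for $j < N$ and $f^N_{xx'} = e_{xx'}$. Consider the elements
\begin{equation}\label{eq:big tower}
T_w f^j_{xx'} T_{w'}^* \otimes \epsilon_{j-|w|,\,j-|w'|} \in D_0,
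\end{equation}
where $|j| \le N$, $x \sim x'$, and $(w,x)$ and $(w',x')$ are chains with $|w|,|w'| \le j+N$. We
check that the diagonal elements attached to distinct triples $(j,w,x)$ and $(j',w',x')$ are
orthogonal. This is clear unless $j - |w| = j' - |w'|$ and one word is a proper initial segment of
the other, say $w' = wzw''$. In that case $j < N$. Let $y = x'$ if $w''$ is empty, and otherwise
let $y$ be the value of $\ell$ at the first letter of $w''$. Then $(z,y) \in E$ and
$T_{w''}f^{j'}_{x'x'} = e_{yy}T_{w''}f^{j'}_{x'x'}$. Orthogonality follows from
$(1-Q)T_ze_{yy} = 0$.

So the elements~\eqref{eq:big tower} are matrix units. For each $x$ there are only finitely many
chains $(w,x)$ of a given length, and hence these matrix units form a tower. In~\eqref{eq:expand},
if $(w,x)$ and $(w',x')$ are chains, then so are $(wz,y)$ and $(w'z',y)$. So descending induction
on $j$ shows that the $\II$-span of the tower contains $[w,e_{xx'},w';j]$ for all the indices
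allowed in~\eqref{eq:big tower}. These include the given elements.
\end{proof}

\section{Inverting the Bott class}\label{sec:bott}

In this section we show that every countable rationally graded module is induced from a
finite-dimensional module over the stable homotopy of $\rB\WW$. We begin by recalling how line
bundles act on $K$-theory.

\begin{ntn}\label{ntn:snaith}
Let $R = \Sigma^\infty_+\rB\WW$ and $S = \Sigma^\infty_+\rB\TT$. These are connective commutative
ring spectra with $\pi_0 = \ZZ$ and countable homotopy groups, and each $\pi_jS$ is finitely
generated. The inclusion of $\WW$ in $\TT$ gives a ring map $R \to S$. The homotopy fibre of
$\rB\WW \to \rB\TT$ is $K(\QQ,1)$, which is acyclic modulo every prime. So the cofibre of $R \to S$
is rational.

Let $\Ii$ be the monoid of isometries of $\ell^2\NN$ with the strong topology. It is contractible,
so $\rB(\Ii/\TT) \simeq \rB^2\TT$. The monoid $\Ii/\TT$ acts on $\Kk$ by conjugation, and hence
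acts on $K(\Kk) \simeq \KU$ by (K1). This action gives a map $S \to \KU$ of associative ring
spectra. Let $\beta \in \pi_2S$ be the class of $\CC P^1 \subseteq \rB\TT$. The corresponding
homomorphism $\Kk \to C(S^2,\Kk)$ takes a rank-one projection to the Hopf bundle, so $\beta$ maps
to a generator of $\pi_2\KU$. Snaith's theorem \cite{Sn} says that
$\pi_*(S)[\beta^{-1}] = \ZZ[\beta,\beta^{-1}]$. Consequently, for every $S[G]$-module $N$,
\begin{equation}\label{eq:snaith}
\KU \otimes_S N \simeq
\colim\big(N \xrightarrow{\beta} \Sigma^{-2}N \xrightarrow{\beta} \Sigma^{-4}N \to \cdots\big).
\end{equation}
\end{ntn}

\begin{dfn}
Let $Q$ be $R$ or $S$. The \emph{homology} of a $Q[G]$-module $N$ is $\pi_*(\ZZ \otimes_Q N)$. We
say that $N$ is \emph{tame} if it is countable and bounded below, and its homology vanishes in all
but finitely many degrees.
\end{dfn}

Tame modules form a triangulated subcategory. The following is Wall's argument \cite{Wa}.

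\begin{lem}\label{lem:cells}
A tame $Q[G]$-module $N$ has a finite filtration $0 = N_{a-1} \to N_a \to \dots \to N_b = N$ in
which $N_j$ is the cofibre of a map to $N_{j-1}$ from a countable sum of copies of
$\Sigma^{j-1}Q[G]$.
\end{lem}
\begin{proof}
By killing homotopy groups one at a time, we construct such modules $N_j$ for all $j \ge a$, with
compatible maps $N_j \to N$ whose cofibres are $j$-connected. The cellular chain complex consists
of countable free $\ZZ G$-modules and is exact in high degrees. For large $j$, the homology of
$N/N_j$ is therefore concentrated in degree $j+1$, where it is the module of cellular $j$-cycles.
For large $j$ this module is also projective, because $\ZZ G$ has finite global dimension. So it
has a resolution $F_1 \to F_0$ by countable free modules. Using the Hurewicz theorem, attach
$(j+1)$-cells to $N_j$ indexed by a basis of $F_0$, and then $(j+2)$-cells indexed by a basis of
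$F_1$. The cofibre of the resulting map to $N$ is bounded below and has no homology, so it is zero.
\end{proof}

Tame modules are not compact, since they may have infinitely many cells. Nevertheless, maps out of
them commute with the colimit~\eqref{eq:snaith}.

\begin{lem}\label{lem:lifting}
If $P$ and $N$ are tame $S[G]$-modules, then the natural map
\[
\colim_m\,[P,\Sigma^{-2m}N] \longrightarrow [\KU \otimes_S P, \KU \otimes_S N]
\]
is bijective.
\end{lem}
\begin{proof}
Both sides take cofibre sequences in either variable to long exact sequences. By
Lemma~\ref{lem:cells} and the five lemma, we may assume that $P = \bigoplus_I S[G]$ and
$N = \bigoplus_{I'}\Sigma^{-j}S[G]$. The map is then
\[
\colim_m \prod_I \bigoplus_{I' \times G} \pi_{j+2m}S \longrightarrow
\prod_I \bigoplus_{I' \times G} \pi_j\KU.
\]
By Snaith's theorem, $\colim_m \pi_{j+2m}S = \pi_j\KU$, and all these groups are finitely
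generated. So $\pi_{j+2m}S \to \pi_j\KU$ is surjective for large $m$, and for each $m$ its kernel
is annihilated by a single power of $\beta$. Both properties pass to sums and products of copies of
this direct system, and together they give the result.
\end{proof}

\begin{thm}\label{thm:descent}
Let $M$ be a countable $\KU[G]$-module.
\begin{enumerate}
\item There is a tame $S[G]$-module $N'$ with $\KU \otimes_S N' \simeq M$.
\item If $M$ is rationally graded, there is a tame $R[G]$-module $N$ with
    $\KU \otimes_R N \simeq M$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Consider the modules of the form $\KU \otimes_S N'$ with $N'$ tame. This class is closed under
shifts, and it contains the countable free modules by Bott periodicity. By
Lemma~\ref{lem:lifting}, any map between two of its members is equivalent to one induced from a map
of tame modules, so the class is closed under cofibres. Now apply Lemma~\ref{lem:resolution}.

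(2) Take $N'$ as in (1), and let $T$ be the cofibre of $N' \to N'_\QQ$. Then $T$ is a tame
$S[G]$-module with $T_\QQ = 0$, and there is a cofibre sequence
\[
M \longrightarrow M_\QQ \stackrel{\rho}{\longrightarrow} \KU \otimes_S T.
\]
The cofibre $S/R$ is rational and $T_\QQ = 0$, so $(S/R) \otimes_R T = 0$. Hence the unit
$T \to S \otimes_R T$ is an equivalence, and therefore so is the multiplication map
$S \otimes_R T \to T$. It follows that
\[
\ZZ \otimes_R T \simeq \ZZ \otimes_S T \quad\text{and}\quad
\KU \otimes_R T \simeq \KU \otimes_S T.
\]
In particular, $T$ is tame as an $R[G]$-module.

Write $M_\QQ \simeq \KU \otimes C$ with $C$ bounded. The homology of $C$ is countable because $M$
is countable. So $R \otimes C$ and $S \otimes C$ are tame. By Lemma~\ref{lem:lifting}, $\rho$ is
induced by a map $S \otimes C \to \Sigma^{-2m}T$ for some $m$. Restrict this to a map
$f : R \otimes C \to \Sigma^{-2m}T$ of $R[G]$-modules. Then $\KU \otimes_R f$ is equivalent to
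$\rho$. The fibre $N$ of $f$ is tame, and $\KU \otimes_R N \simeq M$.
\end{proof}

\section{The realisation theorem}\label{sec:realisation}

To finish the construction we represent a tame module by a simplicial complex with a cocycle, and
then represent the complex by a system.

\begin{ntn}
Let $\Xx$ be a countable CW complex of the homotopy type of $\rB G \times \rB^2\WW$. Then
$\Sigma^\infty_+\Omega\Xx = R[G]$. Given a map $Y \to \Xx$, let $\langle Y \rangle$ be the
$R[G]$-module obtained by applying $\Sigma^\infty_+$ to its homotopy fibre. This construction
preserves homotopy colimits of spaces over $\Xx$. For $Y_0 \subseteq Y$, let
$\langle Y,Y_0 \rangle$ be the cofibre of $\langle Y_0 \rangle \to \langle Y \rangle$.
\end{ntn}

\begin{lem}\label{lem:pair}
Let $N$ be a tame $R[G]$-module. For every sufficiently large $n$, there are a countable
finite-dimensional simplicial complex $Y$, a proper subcomplex $Y_0$ and a map $Y \to \Xx$ such
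that $\langle Y,Y_0 \rangle \simeq \Sigma^nN$.
\end{lem}
\begin{proof}
Replacing $N$ by $\Sigma^nN$, we may assume that $2 \le a \le b \le 2a$ in Lemma~\ref{lem:cells}.
We construct CW complexes $\Xx = Z_{a-1} \subseteq Z_a \subseteq \dots \subseteq Z_b$, with
compatible retractions onto $\Xx$, such that $Z_j$ is obtained from $Z_{j-1}$ by attaching
countably many $j$-cells and $\langle Z_j,\Xx \rangle \simeq N_j$.

Suppose that $Z_{j-1}$ has been constructed. The homotopy fibre $F$ of $Z_{j-1} \to \Xx$ is pointed
and $(a-1)$-connected, and $\Sigma^\infty F \simeq N_{j-1}$. Since $j-1 \le 2a-1$, Freudenthal's
theorem shows that each attaching map $\Sigma^{j-1}R[G] \to N_{j-1}$ is represented by a pointed
map $S^{j-1} \to F$. Such a map consists of a map $S^{j-1} \to Z_{j-1}$ and a null-homotopy of its
image in $\Xx$. Attach a $j$-cell along the first, and use the second to extend the retraction.
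Since $\langle\,\cdot\,\rangle$ preserves homotopy pushouts, doing this for every attaching map
gives $Z_j$.

Let $Y$ and $Y_0$ be the $b$-skeleta of $Z_b$ and $\Xx$. By excision,
$\langle Y,Y_0 \rangle \simeq N$. Finally, replace $(Y,Y_0)$ by a homotopy equivalent countable
finite-dimensional simplicial pair. If $Y = Y_0$, attach an edge to $Y$ along one of its ends.
\end{proof}

\begin{prop}\label{prp:cube}
For $(Y,Y_0)$ as in Lemma~\ref{lem:pair}, there is a nonzero system $B$ such that
$K(B^\sharp) \simeq \Sigma\,\KU \otimes_R \langle Y,Y_0 \rangle$.
\end{prop}
\begin{proof}
Let $m = \dim Y$. After barycentric subdivision, we may assume that the vertices of $Y$ are
coloured by $\{0,\dots,m\}$ so that the vertices of each simplex have distinct colours. The
\emph{type} of a simplex is its set of colours. Let $P$ be the category of nonempty simplices, with
one arrow $y \to y'$ whenever $y'$ is a face of $y$. Its nerve is a subdivision of $Y$. So the map
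$Y \to \Xx$ is determined up to homotopy by a functor from $P$ to $G$ and a class in
$H^2(P,\WW)$. We write the functor as $\kappa$, with
$\kappa(y,y')\kappa(y',y'') = \kappa(y,y'')$. We represent the class by a normalised categorical
cocycle $\omega$, as in \cite[Section~3]{KPS}. Writing $\omega(y,y',y'')$ for its value on
$y \to y' \to y''$, we have
\[
\omega(w,y,y')\,\omega(w,y',y'') = \omega(y,y',y'')\,\omega(w,y,y'').
\]

Let $H_y = \ell^2(\{w \in P : w \supseteq y\} \times \NN)$. For $y \to y'$, define an isometry
$V_{y'y} : H_y \to H_{y'}$ by $V_{y'y}\delta_{w,i} = \omega(w,y,y')\delta_{w,i}$. The cocycle
identity gives
\begin{equation}\label{eq:projective}
V_{y''y'}V_{y'y} = \omega(y,y',y'')V_{y''y}.
\end{equation}
So we obtain a functor $F$ from $P$ to $G$-algebras by putting
$F(y) = c_0(G) \otimes \Kk(H_y)$, with $G$ acting by left translation, and letting $y \to y'$ act by
\[
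\delta_g \otimes a \longmapsto \delta_{g\kappa(y,y')} \otimes V_{y'y}\,a\,V_{y'y}^*.
\]
With the $\II$-span of its standard matrix units, $F(y)$ is a system of rank $0$, and these maps
are morphisms.

Identify each $H_y$ with $\ell^2\NN$. Then the isometries define a functor $P \to \Ii/\TT$. The
induced map $Y \to \rB(\Ii/\TT) \simeq \rB^2\TT$ classifies the obstruction to lifting this functor
to $\Ii$. By~\eqref{eq:projective}, that obstruction is the image of $[\omega]$. Hence $K \circ F$
is the pullback, along $Y \to \Xx \to \rB G \times \rB^2\TT$, of the local system
$K(c_0(G) \otimes \Kk)$ on $\rB G \times \rB^2\TT$. This local system is $\KU[G]$ with the action
of $S[G]$ given by Notation~\ref{ntn:snaith}. The colimit of a pulled-back local system is a
relative smash product with the homotopy fibre (see \cite{ABGHR}), so
\begin{equation}\label{eq:colim}
\colim_P K \circ F \simeq \KU \otimes_R \langle Y \rangle.
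\end{equation}
This identification is compatible with restriction to subcomplexes.

For $\sigma \subseteq \{0,\dots,m\}$, let $F^Y_\sigma$ be the $c_0$-sum of the algebras $F(y)$ over
the simplices of type $\sigma$. In particular $F^Y_\emptyset = 0$. If
$\emptyset \neq \tau \subseteq \sigma$, then each simplex of type $\sigma$ has exactly one face of
type $\tau$. Distinct simplices of type $\sigma$ are never faces of a common simplex, so their
Hilbert spaces have orthogonal images. The face maps therefore add up to a homomorphism
$F^Y_\sigma \to F^Y_\tau$, and $F^Y$ is a commuting $(m+1)$-cube of systems.

Uniqueness of faces also shows that the left Kan extension of $K \circ F$ along the type map is
obtained by summing over the simplices of each type. Thus
$\colim_{\sigma \neq \emptyset} K(F^Y_\sigma) \simeq \colim_P K \circ F$. The total cofibre of the
cube $K(F^Y)$ is the cofibre of the map from this colimit to $K(F^Y_\emptyset) = 0$.
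By~\eqref{eq:colim}, it is $\Sigma\,\KU \otimes_R \langle Y \rangle$.

The summands indexed by simplices of $Y_0$ form a cube of ideals, to which the same argument
applies. The quotient cube $F^{Y,Y_0}$ is obtained by deleting these summands. It is a nonzero cube
of systems of rank $0$, and the total cofibre of $K(F^{Y,Y_0})$ is
$\Sigma\,\KU \otimes_R \langle Y,Y_0 \rangle$. Apply the functor $\Cof$ in each of the $m+1$
directions in turn. Total cofibres are iterated cofibres, so by Proposition~\ref{prp:cofibre} the
result is a system $B$ of rank $m+1$ with the required $K$-theory.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a countable group of finite cohomological dimension with the Haagerup property. Let
$\alpha$ be an amenable outer action of $G$ on a stable Kirchberg algebra $A$ that satisfies the
UCT. The following are equivalent.
\begin{enumerate}
\item There are a row-finite $k$-graph $\Lambda$ with no sources, for some $k$, a free action of
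    $G$ on $\Lambda$, and an invariant cocycle $c$ with values in the roots of unity, such that
    $\alpha$ is cocycle conjugate to the permutation action on $C^*(\Lambda,c)$.
\item The action $\alpha$ has a graph model of some rank.
\item The $\KU[G]$-module $K(A)$ is rationally graded.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem~\ref{thm:obstruction} and~(K2).

Suppose that (3) holds. Theorem~\ref{thm:descent} gives a tame $R[G]$-module $N$ with
$\KU \otimes_R N \simeq K(A)$. Apply Lemma~\ref{lem:pair} with $n$ odd, and then
Proposition~\ref{prp:cube}. By Bott periodicity, this gives a nonzero system $B$ with
$K(B^\sharp) \simeq K(A)$. Let $D$ be the system obtained from $B$ by
Proposition~\ref{prp:kirchberg}, and let $(\Lambda,c)$ be the twisted graph obtained from $D$ by
Proposition~\ref{prp:graph}.

The algebra $A' = C^*(\Lambda,c)$ is an invariant full corner of $D^\sharp \otimes \Kk$. So it is a
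Kirchberg algebra, and $K(A') \simeq K(A)$ as $\KU[G]$-modules. It satisfies the UCT. It is
nonunital because $\Lambda^0$ is infinite, and hence it is stable. The crossed product
$A' \rtimes_r G$ is a corner of the nuclear algebra $(D^\sharp \rtimes_r G) \otimes \Kk$, so the
action is amenable by~(A4). For $g \neq 1$, the algebra $A' \rtimes \langle g \rangle$ is a corner
of a simple algebra, and so is simple. If $g$ acted by an inner automorphism, this crossed product
would be $A' \otimes C(\TT)$. So the action is outer. By Proposition~\ref{prp:recognise}, $A$ and
$A'$ are $\KK^G$-equivalent, and (A1) gives~(1).
\end{proof}

\section{Applications}\label{sec:applications}

We begin with situations in which the obstruction vanishes for every action.

\begin{cor}\label{cor:always}
Let $G$, $A$ and $\alpha$ be as in Theorem~\ref{thm:main}. Then $\alpha$ satisfies condition~(1) of
that theorem in each of the following cases:
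\begin{enumerate}
\item $K_0(A)$ and $K_1(A)$ are torsion groups;
\item $G$ is a free group, for example $\ZZ$;
\item $G$ has cohomological dimension at most $2$, and one of $K_0(A)$ and $K_1(A)$ is a torsion
    group.
\end{enumerate}
\end{cor}
\begin{proof}
Put $U_i = K_i(A) \otimes \QQ$. The obstructions to finding an equivariant map
$\Sigma^iU_i \to K(A)_\QQ$ that induces the identity on $\pi_i$ lie in the groups
$\Ext^{j+1}_{\QQ G}(U_i,U_{i+j})$, $j \ge 1$. In each of the three cases these groups vanish. The
maps for $i = 0,1$ then give an equivalence
$\KU \otimes (U_0 \oplus \Sigma U_1) \to K(A)_\QQ$.
\end{proof}

Next consider an action of $\ZZ^2$ that is trivial on the $\ZZ/2$-graded vector space
$U = K_*(A) \otimes \QQ$. The module $K(A)_\QQ$ is classified by a map from $\rB\ZZ^2 = \TT^2$ to
$\rB\Aut(K(A)_\QQ)$, where $\Aut$ denotes the space of self-equivalences of the underlying
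$\KU$-module. The fundamental group of the target consists of the even automorphisms of $U$, and
its second homotopy group consists of the odd endomorphisms. Our map is trivial on fundamental
groups. So it is determined by its value on the top cell, which is an odd endomorphism
$\delta_\alpha$ of $U$, well defined up to conjugacy. This is a rational counterpart of the
$\KK^1$-valued invariant of Izumi and Matui \cite{IM1}.

\begin{cor}\label{cor:Z2}
Let $\alpha$ be an outer action of $\ZZ^2$ on a stable UCT Kirchberg algebra $A$, and suppose that
it is trivial on $K_*(A) \otimes \QQ$. Then $\alpha$ has a graph model if and only if
$\delta_\alpha$ is nilpotent. If it has a model of rank $k$, then $\delta_\alpha^{k+1} = 0$.

There is such an action, with $K_0(A) = K_1(A) = \ZZ$, that has no graph model. For each $n$ there
is also one that has a graph model, but none of rank less than $n$.
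\end{cor}
\begin{proof}
By the argument preceding the statement, a complex $C$ of $\QQ\ZZ^2$-modules with trivial action on
homology is classified by $H_*(C)$ together with an endomorphism of degree one. Passing to
$\KU \otimes C$ reduces the grading modulo $2$ and keeps this endomorphism. So $K(A)$ is rationally
graded if and only if the grading of $U$ lifts to a bounded $\ZZ$-grading in which $\delta_\alpha$
has degree one. If it does, then $\delta_\alpha$ is nilpotent. If the degrees lie in
$\{0,\dots,k\}$, then $\delta_\alpha^{k+1} = 0$. Conversely, if $\delta_\alpha$ is nilpotent, then
$U$ is a direct sum of Jordan chains of bounded length with homogeneous generators. Placing each
generator in degree $0$ or $1$ gives the required grading. The first two assertions now follow from
Theorems \ref{thm:main} and~\ref{thm:obstruction}.

Let $\delta$ be an odd endomorphism of a finitely generated free $\ZZ/2$-graded abelian group. It
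defines a local system of free $\KU$-modules on $S^2$, which we pull back to $\TT^2$ along a map of
degree one. By Proposition~\ref{prp:recognise}(2) and (A2), the resulting module is the $K$-theory
of an outer action $\alpha$ on a stable UCT Kirchberg algebra, and
$\delta_\alpha = \delta \otimes \QQ$. For the first example, let $\delta$ interchange one even and
one odd generator. For the second, let $\delta$ be a Jordan block of size $n+1$.
\end{proof}

Our last result shows that the obstruction already occurs on the stabilisation of $\Oo_\infty$, and
that the cocycle cannot be dropped from condition~(1) of Theorem~\ref{thm:main}.

\begin{cor}\label{cor:Z3}
\begin{enumerate}
\item There is an outer action of $\ZZ^3$ on $\Oo_\infty \otimes \Kk$ that has no graph model.
\item There is an outer action of $\ZZ^3$ on $\Oo_4 \otimes \Kk$ that is cocycle conjugate to a
    permutation action on a twisted higher-rank graph algebra, but not to a permutation action on
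    any untwisted one.
\end{enumerate}
\end{cor}
\begin{proof}
Let $G = \ZZ^3$. For $n \in \ZZ = H^3(\TT^3,\ZZ)$, pull back to $\RR^3$ the bundle of compact
operators over $\TT^3$ with Dixmier--Douady class $n$. Let $P_n$ be its algebra of $C_0$-sections,
with $G$ acting by deck transformations. Then $P_n \cong C_0(\RR^3) \otimes \Kk$, and $G$ acts
trivially on its $K$-groups. The crossed product $P_n \rtimes G$ is Morita equivalent to the
continuous-trace algebra over $\TT^3$ with class $n$. The only differential in the
Atiyah--Hirzebruch spectral sequence of this algebra is multiplication by $\pm n$ from $H^0$ to
$H^3$. So $K_0 \oplus K_1$ is $\ZZ^6 \oplus \ZZ/n$ if $n \neq 0$, and is $\ZZ^8$ if $n = 0$.

(1) By (A2) and the Kirchberg--Phillips theorem, $C_0(\RR) \otimes P_1$ is $\KK^G$-equivalent to an
outer action on $A = \Oo_\infty \otimes \Kk$. Suppose that $K(A)_\QQ \simeq \KU \otimes C$. Then
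the homology of $C$ is one-dimensional with trivial action, so $C$ is equivalent to a shift of the
trivial module $\QQ$. By (K3), the space $K_*(A \rtimes G) \otimes \QQ$ would have dimension $8$.
But it has dimension $6$. So Theorem~\ref{thm:obstruction} rules out a graph model.

(2) In the same way, $C_0(\RR) \otimes P_1 \otimes \Oo_4$ is $\KK^G$-equivalent to an outer action
on $A = \Oo_4 \otimes \Kk$. Corollary~\ref{cor:always} gives the twisted model. Suppose that there
were an untwisted one. The map fixing every $s_\lambda$ extends to a conjugate-linear automorphism
of $C^*(\Lambda)$, and this commutes with every permutation action. So $A$ would be
$\KK^G$-equivalent to its complex conjugate. Conjugation changes the sign of the Dixmier--Douady
class, so $P_1 \otimes \Oo_4$ would be $\KK^G$-equivalent to $P_{-1} \otimes \Oo_4$.

Tensor both with $P_1$ and take crossed products. The algebra $(P_m \otimes P_n) \rtimes G$ is
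Morita equivalent to the continuous-trace algebra with class $m+n$ over
$\RR^6/G \cong \TT^3 \times \RR^3$. Since $K_*(\Oo_4) = \ZZ/3$, the K\"unneth theorem shows that
the total $K$-groups of the two crossed products have orders $3^6$ and $3^8$. This is a
contradiction.
\end{proof}

\end{document}
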